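\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Deterministic generation of fan-states of any order\\
with an asymptotically minimal number of atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A feedback scheme is proposed for generating fan-states $|\alpha,2k\rangle_F$,
which are symmetric cat states with $K=4k$ components. It uses only single
passages of unentangled $\Lambda$-type atoms through a cavity and coherent
pulses. We prove that for every $K$, every $|\alpha|\ge K/2$ and any fixed
$\epsilon>0$, a sequence of $(1+o(1))\log_2K$ atoms gives fidelity
$1-\epsilon$, averaged over all detection results. We also prove that no scheme
based on this interaction and on coherent pulses reaches fidelity $1/2$ with
fewer than $\log_2K-4$ atoms. For comparison, heralded generation needs of order
$K$ attempts, and amplitude amplification needs of order $\sqrt K$ iterations.

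\medskip
PACS number(s): 42.50.Dv, 42.50.Pq.
\end{abstract}
\maketitle

\noindent{\bf 1. Introduction}

Superpositions of coherent states are among the most useful nonclassical states
of light, and their usefulness depends on what it costs to prepare them. The
symmetric superposition of $K$ coherent states on a circle \cite{circle} is a
basic example. It contains only photon numbers divisible by $K$, and serves as a
code word for protection against photon loss \cite{rot}. For $K=4k$ it is the
fan-state, introduced for its squeezing in several directions \cite{fan}.

Nguyen Ba An and Truong Minh Duc \cite{source} showed that $N$ atoms of
$\Lambda$ type can turn a coherent cavity field into the fan-state with
$k=2^{N-2}$. Their scheme needs only $\log_2K$ atoms, but $K$ must be a power of
two and every atom must be detected in a prescribed level. For distinguishable
components this happens about once in $K$ attempts.

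Many other methods have been developed since. Quantum signal processing gives a
fast generalized parity measurement for any $K$ \cite{zey}, but the preparation
remains heralded. Adaptive parity measurements \cite{zj} accept every detection
result, but the photon number modulo $2^N$ that they select is random.
Number-dependent phase gates give $K$ components deterministically \cite{fl},
but preserve the Poisson statistics and so do not give the symmetric state.
Conditional pulses can add the components one at a time \cite{qcmap}. Sequences
of Kerr gates and displacements \cite{boon}, and feedback strategies combining
generalized parity measurements with displacements \cite{perret}, have been
designed numerically. Roy \cite{roy} obtained the symmetric state exactly with
about $\pi\sqrt K/4$ iterations of amplitude amplification. Zhou and Lucas
\cite{zl} noted that counting components suggests a cost of order $\log K$. They
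then proved that qubit rotations and conditional displacements cannot attain it.
At large amplitude and error below $1/2K$, the depth of such a circuit is at
least Euler's totient of $K$, while depth $4K$ suffices for prime $K$. These
works use different gate sets. Among them, the best proven count of nonlinear
operations for making the symmetric state on demand is of order $\sqrt K$.

In this paper we reduce that count to $(1+o(1))\log_2K$, for every $K$, and show
that the leading term is optimal. To the apparatus of Ref.~\cite{source} we add
only coherent pulses and classical feedback, as in photon-number stabilization
experiments \cite{sayrin}.

Some ingredients are known. We read the photon number bit by bit
\cite{hbr,gn} and with random interaction times \cite{shf}. Phase estimation
followed by a corrective displacement is used to prepare grid states \cite{tw}.
There the components lie on a line, and one displacement corrects any result. On
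a circle this fails. The new steps are to grow the circle from arcs, each short
enough for a displacement to work, and to remove the small remaining offset with
a one-atom ratchet. The lower bound applies the known relation between the
number of coherent components and beam-splitter entanglement \cite{vs}; see
Ref.~\cite{cc} for general bounds on that number.

\vskip0.5cm
\noindent{\bf 2. Fan-states: definition}

Let $K\ge2$ and $r=|\alpha|$. Let $\Pi_j$ project on photon numbers congruent to
$j$ modulo $K$. We call $j$ the residue. For a residue, or a difference of
residues, $|j|$ means the distance to the nearest multiple of $K$. Put
\begin{equation}
|C_j\rangle=\frac{\Pi_j|\alpha\rangle}{\sqrt{p_j}}
=\frac1{K\sqrt{p_j}}\sum_\theta e^{-ij\theta}|\alpha e^{i\theta}\rangle,
\qquad p_j=\langle\alpha|\Pi_j|\alpha\rangle,
\end{equation}
where $\theta$ runs over the $K$ multiples of $2\pi/K$ modulo $2\pi$. The
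fan-state is \cite{fan,source}
\begin{equation}
|\alpha,2k\rangle_F\propto\sum_{p,q=0}^{2k-1}
|\alpha e^{2\pi i(p+2q)/4k}\rangle .
\end{equation}
Each class modulo $4k$ occurs $k$ times among the numbers $p+2q$. Hence
$|\alpha,2k\rangle_F=|C_0\rangle$ with $K=4k$. We treat all $K$ together.

Throughout we assume that neighboring components are distinguishable, in the
sense that
\begin{equation}
r\ge K/2 . \label{sep}
\end{equation}
We have $Kp_j=\sum_\theta e^{-ij\theta}\exp[r^2(e^{i\theta}-1)]$, and
$\sin(\pi l/K)\ge2l/K$ for $0\le l\le K/2$. Therefore
\begin{equation}
|Kp_j-1|\le2\sum_{l\ge1}e^{-8r^2l^2/K^2}<0.28 , \label{pj}
\end{equation}
where only the second inequality uses Eq.~(\ref{sep}).

We describe superpositions of the components by their coefficients
$\psi(\theta)$, with the norm $\|\psi\|^2=\sum_\theta|\psi(\theta)|^2$. This
$K$-dimensional space will be called the ring. It is mapped to field states by
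\begin{equation}
T\psi=\sum_\theta\psi(\theta)|\alpha e^{i\theta}\rangle .
\end{equation}
The initial field is $|\alpha\rangle=T\psi_0$, where $\psi_0$ equals $1$ at
$\theta=0$ and vanishes elsewhere. The functions
$e_j(\theta)=e^{-ij\theta}/\sqrt K$ form an orthonormal basis of the ring, and
\begin{equation}
Te_j=\sqrt{Kp_j}\,|C_j\rangle,\qquad \|T\|^2<2 . \label{Te}
\end{equation}
Multiplication by $e^{i\theta}$ lowers the residue by one.

\vskip0.5cm
\noindent{\bf 3. Hamiltonian and evolution operators}

Let $|\pm\rangle$ be the two lower atomic levels, and put
$|b\rangle=(|+\rangle+|-\rangle)/\sqrt2$ and
$|d\rangle=(|+\rangle-|-\rangle)/\sqrt2$. The effective Hamiltonian of
Ref.~\cite{source} and its evolution operator are
\begin{equation}
H_{int}=-2\lambda a^\dagger a\,|b\rangle\langle b|,\qquad
U(\tau)=|d\rangle\langle d|+e^{i\tau a^\dagger a}|b\rangle\langle b|,
\qquad\tau=2\lambda t . \label{U}
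\end{equation}
An atom is prepared in $(|d\rangle+e^{-i\phi}|b\rangle)/\sqrt2$ and is detected
in $|\sigma\rangle$, $\sigma=\pm1$. Its action on the field is
\begin{equation}
A_\sigma(\tau,\phi)=\tfrac12\big(\sigma+e^{-i\phi}e^{i\tau a^\dagger a}\big).
\label{A}
\end{equation}
Our times $\tau$ will be nonnegative multiples of $2\pi/K$. Then
$e^{i\tau a^\dagger a}T=TR_\tau$, where $(R_\tau\psi)(\theta)=\psi(\theta-\tau)$
and $R_\tau e_j=e^{i\tau j}e_j$. So an atom is represented exactly on the ring.
It extends the support of $\psi$ by at most $\tau$. It conserves $j$, and gives
the result $\sigma$ with probability
\begin{equation}
P(\sigma|j)=\tfrac12[1+\sigma\cos(\tau j-\phi)] . \label{prob}
\end{equation}

A coherent pulse applies $D(\beta)=e^X$, with $X=\beta a^\dagger-\beta^*a$. We
write $\beta=\zeta\alpha/2r^2$ and call the pulse a kick $\zeta$. On the ring we
represent it by the unitary operator $M_\zeta=e^Y$, where
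\begin{equation}
(Y\psi)(\theta)=i\,{\rm Im}(\zeta e^{-i\theta})\,\psi(\theta).
\end{equation}
To bound the error of this representation, observe that
\begin{equation}
X|\alpha e^{i\theta}\rangle
=i\,{\rm Im}(\zeta e^{-i\theta})|\alpha e^{i\theta}\rangle
+\beta D(\alpha e^{i\theta})|1\rangle .
\end{equation}
Thus $XT-TY=\beta T_1$, with
$T_1\psi=\sum_\theta\psi(\theta)D(\alpha e^{i\theta})|1\rangle$. Two of these
displaced one-photon states that lie $l$ sites apart, $1\le l\le K/2$, have an
overlap of modulus $(x-1)e^{-x/2}$, where $x=4r^2\sin^2(\pi l/K)\ge4l^2$. This
function decreases for $x\ge3$. The row sums of the Gram matrix therefore give
$\|T_1\|^2\le1+2\sum_{l\ge1}(4l^2-1)e^{-2l^2}<2$, and
\begin{equation}
\|D(\beta)T-TM_\zeta\|
=\Big\|\int_0^1e^{sX}\beta T_1e^{(1-s)Y}ds\Big\|\le\frac{|\zeta|}r .
\label{kickerr}
\end{equation}

Now take a finite sequence of atoms and kicks, whose parameters may depend on
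earlier results and on random numbers. Store these data in orthogonal states of a
register, which we call the record. Each step is then an isometry. Let $V_{\rm
cav}$ and $V_{\rm ring}$ be the products of these isometries in the cavity and on
the ring. Suppose that the $t$th kick has $|\zeta|\le z_t$ for every record, with
omitted kicks counted as $\zeta=0$, and put $Z=\sum_tz_t$. Moving $T$ through the
steps one at a time gives $\|V_{\rm cav}T-TV_{\rm ring}\|\le Z/r$. Let $\psi$ be
a unit vector of ring and record, and let $\delta$ be the probability of $j\ne0$
in $V_{\rm ring}\psi$. By Eq.~(\ref{Te}),
\begin{equation}
\big\|(1-|C_0\rangle\langle C_0|)V_{\rm cav}T\psi\big\|
\le\sqrt{2\delta}+Z/r . \label{transfer}
\end{equation}
Our task is thus to steer the ring to $j=0$ with few atoms and small $Z/r$.

\vskip0.5cm
\noindent{\bf 4. Fan-states: generation}

The fidelity of a scheme is $F=\langle C_0|\rho|C_0\rangle$, where $\rho$ is the
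final field averaged over all records. By a refill we mean emptying the cavity
and injecting $|\alpha\rangle$ again. Without kicks the photon number is
conserved, so each filling contributes at most $p_0<1.28/K$ to $F$. Any scheme
without kicks, including that of Ref.~\cite{source}, therefore needs of order $K$
fillings to reach $F\ge1/2$. With kicks the following holds.

\medskip
\noindent{\bf Theorem.} {\it There is an absolute constant $C$ with the following
property. Let $K\ge2$, $r\ge K/2$ and $0<\epsilon\le1/2$. Put
$\Gamma=\ln\ln(16K)$ and $\ell=\ln(\Gamma/\epsilon)$.

{\rm(a)} If $r\ge C(K+\ell)/\sqrt\epsilon$, a sequence of atoms {\rm(\ref{A})}
and kicks, starting from $|\alpha\rangle$ and using no refill, attains
$F\ge1-\epsilon$ with
\begin{equation}
N\le\log_2K+C\ell(\ell+\Gamma) \label{Na}
\end{equation}
atoms. It uses at most $C(\ell+\Gamma)$ kicks, and its total interaction time is
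$\sum\tau\le C\ell^2$.

{\rm(b)} For every $r\ge K/2$, if refills are allowed, $F\ge1-\epsilon$ is
attained with
\begin{equation}
N\le\log_2K+C\ell(\ell+\Gamma)+\frac{C\ell^3K}{r\sqrt\epsilon}. \label{Nb}
\end{equation}
Both bounds hold for every record and count all atoms, including those sent
before a refill.

{\rm(c)} Consider any scheme that starts from a coherent state and uses at most
$N$ passages $U(\tau)$, with arbitrary times. Allow it any number of
displacements, refills and joint operations on the atoms. Then
$F\le5\cdot2^N/K$, even after postselection.}
\medskip

At fixed $\epsilon$, the least possible number of atoms thus obeys
\begin{equation}
\log_2K-4\le N_{\min}\le\log_2K+O(\ln\ln K\,\ln\ln\ln K)
\end{equation}
as $K\to\infty$, uniformly in $r\ge K/2$.

We first construct three operations on the ring, and then assemble them. Below,
$L\ge1$ is a parameter and $\eta=e^{-L}$. The constants $c_i$ and those implied
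by $O(\cdot)$ are absolute.

\medskip
\noindent{\it i) Estimating the residue.}
Let $1/2\le w\le W\le K/2$. We construct a sequence of atoms with
\begin{equation}
N\le\log_2(W/w)+c_1L,\qquad\sum\tau\le c_1L/w, \label{est}
\end{equation}
where $c_1\ge1$. It returns an integer $y\in[-2W,2W]$. For every residue with
$|j|\le W$, the probability of $|j-y|>w$ is at most $\eta^2$. We call this
sequence $E(W,w)$.

The first part is semiclassical phase estimation \cite{hbr,gn}. Put
$s=\max(1,\lfloor K/4W\rfloor)$, so that $1/8W\le s/K\le1/2W$. Let $x=sj/K$ modulo
$1$ and $\nu=\lceil\log_2(W/w)\rceil$. Send atoms with $\tau=2\pi2^ms/K$ for
$m=\nu-1,\dots,0$. Their total time is below $2\pi/w$. They define an estimate
$\tilde x$ as follows. Start from $e^{2\pi i2^\nu\tilde x}=1$. For atom $m$,
choose $e^{i\phi}$ to be a square root of $e^{2\pi i2^{m+1}\tilde x}$, and after
detection set $e^{2\pi i2^m\tilde x}=\sigma e^{i\phi}$. Multiplying the operators
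(\ref{A}) gives
\begin{equation}
P(\tilde x|j)=\Big|2^{-\nu}\sum_{q=0}^{2^\nu-1}e^{2\pi iq(x-\tilde x)}\Big|^2 .
\end{equation}
A value $\tilde x$ at distance $u2^{-\nu}$ from $x$, modulo $1$, has probability
at most $1/4u^2$. For $t\ge1$ the distance therefore exceeds $t2^{-\nu}$ with
probability at most $(t^{-2}+t^{-1})/2\le1/t$. Take $t=2/\eta^2$.

Let $y_1$ be the integer in $[-W,W]$ for which $sy_1/K$ is closest to $\tilde x$
modulo $1$. The distance between $sj/K$ and $sy_1/K$ is at least
$s|j-y_1|/K\ge|j-y_1|/8W$. This is clear for $s=1$, and for $s>1$ both numbers lie
in $[-1/4,1/4]$. Hence, except with probability $\eta^2/2$,
\begin{equation}
|j-y_1|\le16Wt2^{-\nu}\le32w/\eta^2 . \label{coarse}
\end{equation}

The second part uses random times \cite{shf}. Send $N_1$ atoms, choosing
independently and uniformly $\phi\in\{0,\pi/2\}$ and
$\tau\in\{2\pi q/K:0\le q<S\}$, where $S=\lceil2K/w\rceil$. Each time is at most
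$4\pi/w$. By Eq.~(\ref{prob}), the score
\begin{equation}
h(y)=\frac2{N_1}\sum_{\rm atoms}\sigma\cos(\tau y-\phi)
\end{equation}
has mean $S^{-1}\sum_q\cos[2\pi q(j-y)/K]$. If $|j-y|\le w/64$, this mean is at
least $3/4$. If $|j-y|>w$, summing the geometric series bounds it by
$K/(2S|j-y|)\le1/4$.

Cover the range (\ref{coarse}) by a grid of integers with spacing
$\lceil w/64\rceil$. It has $O(\eta^{-2})$ points, and one of them is within
$w/64$ of $j$. By Hoeffding's inequality, a given score deviates from its mean by
$1/4$ or more with probability at most $2e^{-N_1/128}$. With $N_1=O(L)$, no score
on the grid does so, except with probability $\eta^2/2$. The grid point of highest
score then has $|j-y|\le w$, and so $|y|\le2W$. We return its representative of
least absolute value, or $0$ if that lies outside $[-2W,2W]$. This proves the
claim.

Since atoms are diagonal in $j$, the error bound also holds for superpositions of
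residues with $|j|\le W$. Replacing each $\phi$ by $\phi+\tau j_0$ centers the
window on any known $j_0$. For $w=1/2$, success means that $y=j$ exactly.

\medskip
\noindent{\it ii) Kicking a short arc.}
Suppose that $\psi$ is supported on $|\theta-\theta_c|\le\Theta$, with
$\Theta\le1$. Let $y$ be an integer of absolute value at most $L/2\Theta^3$, and
take $\zeta=-ye^{i\theta_c}$. We show that
\begin{equation}
\|Q_{|j|>w+7L/\Theta}\,M_\zeta\psi\|\le\|Q_{|j-y|>w}\,\psi\|+6\eta\|\psi\| ,
\label{arc}
\end{equation}
where $Q$ projects on the indicated residues.

Put $x=\theta-\theta_c$. The kick multiplies $\psi$ by
$e^{iy\sin x}=e^{iyx}g(x)$, where $g(x)=e^{iy(\sin x-x)}$. The first factor lowers
the residue by exactly $y$. It remains to show that $g$ spreads it only a little.
Define
\begin{equation}
\chi(z)=\frac{\sqrt{L/\pi}}\Theta\int_{-2\Theta}^{2\Theta}
e^{-L(z-t)^2/\Theta^2}dt,\qquad
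G(x)=\sum_{n\in\mathbb Z}\chi(x+2\pi n)g(x+2\pi n).
\end{equation}
The translates of $[-2\Theta,2\Theta]$ by multiples of $2\pi$ are disjoint. So
$\sum_n\chi(x+2\pi n)\le1$ and $|G|\le1$ on the real line. For $|x|\le\Theta$ we
have $1-\chi(x)\le{\rm erfc}\sqrt L\le\eta$, and hence $|G-g|\le2\eta$ there.

The Fourier coefficients of $G$ are
$G_m=(2\pi)^{-1}\int_{\mathbb R}\chi g\,e^{-imx}dx$. The integrand is entire and
has Gaussian decay in horizontal strips. We may therefore move the contour to
$z=x\pm i\Theta$. On these lines $|\chi(z)|\le e^L\chi(x)$, and
\begin{equation}
|{\rm Im}(\sin z-z)|\le(1-\cos x)\sinh\Theta+\sinh\Theta-\Theta
\le\Theta x^2+\Theta^3 .
\end{equation}
Thus $|g(z)|\le\exp(Lx^2/2\Theta^2+L/2)$. Completing the square gives
\begin{equation}
\int_{\mathbb R}\chi(x)e^{Lx^2/2\Theta^2}dx
=\sqrt2\int_{-2\Theta}^{2\Theta}e^{Lt^2/\Theta^2}dt\le4\sqrt2\,\Theta e^{4L}.
\end{equation}
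It follows that $|G_{\pm m}|\le\Theta e^{6L-m\Theta}$ for $m\ge0$. The harmonics
of order above $7L/\Theta$ have coefficients of total modulus at most
$2\Theta\eta/(1-e^{-\Theta})\le4\eta$.

Replace $g$ by $G$, at a cost of $2\eta\|\psi\|$. Split $e^{iyx}\psi$ into its
parts with $|j|>w$ and $|j|\le w$. Multiplication by $G$ does not increase the
norm of the first part. Only the high harmonics can carry the second part beyond
$w+7L/\Theta$. This proves Eq.~(\ref{arc}).

\medskip
\noindent{\it iii) A ratchet on the full circle.}
Suppose that the ring is in a known state $e_j$, with $0<j\le K/2$. Put
$\gamma=1/10$ and $\tau_*=2\pi\lfloor K/2\rfloor/K$, so that
$|e^{i\tau_*}-1|\ge\sqrt3$. A ratchet step consists of a kick $\zeta_1$, one atom
with $\tau=\tau_*$ and $\phi=\tau_*j+\pi/2$, and a kick $\zeta_2$ that depends on
the result $\sigma$:
\begin{equation}
\zeta_1=\frac{2\gamma}{e^{i\tau_*}-1},\qquad
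\zeta_2=-\zeta_1-\gamma+i\sigma\gamma .
\end{equation}
Both kicks have modulus below $1/2$. Since
$R_\tau M_\zeta=M_{\zeta e^{i\tau}}R_\tau$, the step maps $e_j$ to
$\frac12(\sigma-i)f_\sigma e_j$, where
\begin{equation}
f_\sigma(\theta)=\frac{\sigma e^{i\gamma(\sigma\cos\theta+\sin\theta)}
-ie^{i\gamma(\sigma\cos\theta-\sin\theta)}}{\sigma-i}
=1+i\sigma\gamma e^{i\theta}+O(\gamma^2). \label{f}
\end{equation}
For either result, the first-order term only lowers the residue.

The terms of order below $\gamma^q$ in Eq.~(\ref{f}) form a trigonometric
polynomial of degree below $q$. The remainder is bounded by
$\sqrt2(\sqrt2\gamma)^q/q!$. If the residue is measured after the step, its change
$m$ modulo $K$ therefore satisfies
\begin{equation}
P(m=-1)\ge(\gamma-\sqrt2\gamma^2)^2,\qquad
P(m\ne0,-1)\le2\gamma^4,\qquad
P(|m|\ge q)\le\frac{2(2\gamma^2)^q}{(q!)^2}. \label{jump}
\end{equation}
In particular $P(|m|>L)\le\eta^2$. Moreover, the mean of $2^{|j+m|-|j|}$ is at
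most
\begin{equation}
1-\tfrac12(\gamma-\sqrt2\gamma^2)^2+6\gamma^4
+\sum_{q\ge3}\frac{2(4\gamma^2)^q}{(q!)^2}<0.997 . \label{drift}
\end{equation}
For $-K/2<j<0$ we reverse the sign of $i\sigma\gamma$ in $\zeta_2$. The
first-order term becomes $-i\sigma\gamma e^{-i\theta}$, and the bound
(\ref{drift}) holds again. Iterating it shows that a walk started at $j$ fails to
reach $0$ within $J$ steps with probability at most $2^{|j|}\,0.997^J$.

\medskip
\noindent{\it iv) The scheme.}
Take $L=c_2\ell$, where the constant $c_2\ge4$ is fixed in step v). Define the
constant $u_*$ by
\begin{equation}
(c_1+7)(4u_*)^{1/3}=u_*/8 .
\end{equation}
Let $J$ be the least integer with $2^{u_*L}\,0.997^J\le\eta^2$. Then $J\le c_3L$
for a constant $c_3\ge2$ that does not depend on $c_2$. For now assume
\begin{equation}
r\sqrt\epsilon\ge20c_3L, \label{big}
\end{equation}
and put $W_0=\min(K/2,\,r\sqrt\epsilon/20)$. The scheme has three stages.

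{\it Selection.} Skip this stage if $W_0=K/2$. Otherwise run $E(K/2,W_0/4)$ and
accept if $|y|\le W_0/2$. After a rejection, refill and try again. Give up after
$\lceil12KL/W_0\rceil$ attempts. The purpose of this stage is to keep the later
kicks small.

{\it Growth.} For $i=0,1,\dots$, and as long as $u_i=W_i/L$ exceeds $u_*$, put
\begin{equation}
\Theta_i=(4u_i)^{-1/3},\qquad w_i=\frac{c_1L}{\Theta_i},\qquad
W_{i+1}=\frac{(c_1+7)L}{\Theta_i}.
\end{equation}
Run $E(W_i,w_i)$ and apply the kick of step ii) with its result $y$ and with
$\theta_c=\Theta_i$. Let $I$ be the number of these rounds.

{\it Completion.} Run $E(W_I,1/2)$. While the latest estimate $y$ is nonzero, make
the ratchet step for $j=y$, and then run $E(\min(L,K/2),1/2)$ centered on $y$. Make
at most $J$ ratchet steps.

\medskip
\noindent{\it v) Fidelity and number of atoms.}
Consider first the selection stage, if it is present. An attempt is accepted with
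probability $P=\sum_jp_ja_j$ in the cavity and $P'=\sum_ja_j/K$ on the ring, where
$a_j$ is the acceptance probability at residue $j$. Equation (\ref{pj}) gives
$P\ge0.72P'$. There are at least $W_0/4$ residues with $|j|\le W_0/4$, and each has
$a_j\ge1/2$. Hence
\begin{equation}
P'\ge\frac{W_0}{8K}\ge\frac{\sqrt\epsilon}{320},\qquad P\ge\frac{W_0}{12K}.
\end{equation}
We therefore give up with probability at most $\eta$. Let $\psi$ be the normalized
state of ring and record after an accepted attempt. The corresponding normalized
cavity state is $\sqrt{P'/P}\,T\psi$, with $P'/P<1.4$.

Let $\Delta_i$ be the norm of the part of the ring state with $|j|>W_i$ after $i$
growth rounds. Since $a_j\le\eta^2$ for $|j|>W_0$, we have
$\Delta_0^2\le320\eta^2/\sqrt\epsilon$. If selection is skipped, then
$\psi=\psi_0$, $P=P'=1$ and $\Delta_0=0$.

During growth,
\begin{equation}
\frac{u_{i+1}}{u_*}=\frac18\Big(\frac{u_i}{u_*}\Big)^{1/3}. \label{rec}
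\end{equation}
Thus $I=O(\Gamma)$, $w_i\le W_{i+1}\le W_i/8$ and $\Theta_{i+1}\ge2\Theta_i$. By
Eq.~(\ref{est}), round $i$ takes a time at most $\Theta_i$. If there is any growth
round, the accepted selection attempt took a time at most $4c_1/u_0\le\Theta_0$.
At the kick of round $i$, the time elapsed since the last filling is therefore at
most
\begin{equation}
\Theta_0+(\Theta_0+\dots+\Theta_i)\le2\Theta_i .
\end{equation}
Kicks do not change the support on the ring, so this support lies in
$[0,2\Theta_i]$. Also $|y|\le2W_i=L/2\Theta_i^3$. Hence Eq.~(\ref{arc}) applies for
every record. Just before the kick, the part with $|j-y|>w_i$ has norm at most
$\Delta_i+\eta$. Summing over records with the triangle inequality gives
$\Delta_{i+1}\le\Delta_i+7\eta$, and so
\begin{equation}
\Delta_I\le\Delta_0+7I\eta,\qquad W_I\le u_*L .
\end{equation}

To analyze completion, insert after each of its estimations a fictitious isometry
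that writes $j-y$ modulo $K$ into a fresh register. In this modified process the
ring is in a definite state $e_j$ after each estimation. As long as the estimates
are correct, the residue follows the walk of step iii). Four things can go wrong:
the initial residue lies outside its window, a jump exceeds $L$, an estimation
fails inside its window, or the walk does not reach $0$. Their total probability
is at most
\begin{equation}
\delta'=\Delta_I^2+(2J+2)\eta^2 .
\end{equation}
Now make the insertions one at a time, in chronological order. Each acts trivially
on the part with $j=y$, so it changes the state vector by at most
$2\sqrt{\delta'}$. There are at most $J+1$ insertions. The failure probability
$\delta$ of the unmodified ring process thus obeys
\begin{equation}
\sqrt\delta\le(2J+3)\sqrt{\delta'}
=O\big(L(\epsilon^{-1/4}+\Gamma+\sqrt L)e^{-L}\big)
=\sqrt\epsilon\;O(L^{3/2}e^{-L/2}).
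\end{equation}
The last step uses $\epsilon^{-1}\le e^\ell$, $\Gamma\le e^\ell$ and $L\ge4\ell$.
The implied constants do not depend on $c_2$, and $\ell>0.9$. We can therefore fix
$c_2$ so that $\sqrt{2\delta}\le\sqrt\epsilon/5$ and $\eta\le\epsilon/2$.

The kicks have total size $Z\le\sum_i2W_i+J\le3W_0+c_3L\le r\sqrt\epsilon/5$.
Equation (\ref{transfer}) now yields
\begin{equation}
1-F\le\eta+1.4\big(\sqrt{2\delta}+Z/r\big)^2\le\epsilon .
\end{equation}

We next count the atoms. Since $w_i\ge W_{i+1}/8$, the cost of growth telescopes:
\begin{equation}
\sum_{i<I}\Big[\log_2\frac{W_i}{w_i}+c_1L\Big]
\le\log_2\frac{W_0}{W_I}+I(3+c_1L)\le\log_2K+O(\Gamma L).
\end{equation}
Growth takes a total time at most $2$. Completion takes $O(L^2)$ atoms and a time
$O(L^2)$. There are at most $I+2J$ kicks. For $C$ large enough, the hypothesis of
part (a) implies both Eq.~(\ref{big}) and $W_0=K/2$. This proves (a).

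If selection is present, each attempt uses at most
$\log_2(80/\sqrt\epsilon)+c_1L=O(L)$ atoms. The whole stage uses
$O(L^2K/r\sqrt\epsilon)$. This proves (b) under the assumption (\ref{big}).

If Eq.~(\ref{big}) fails, then $K\le2r<40c_3L/\sqrt\epsilon$, and repetition alone
is enough. Run $E(K/2,1/2)$ on fresh fillings until $y=0$, at most
$\lceil2KL\rceil$ times. Each attempt uses $O(L)$ atoms and is accepted with
probability at least $p_0(1-\eta^2)\ge1/2K$. Hence $1-F\le\eta+2K\eta^2$, which is
at most $\epsilon$ if $c_2$ is large enough. The number of atoms is
$O(KL^2)=O(L^3K/r\sqrt\epsilon)$. This completes the proof of (b).

\medskip
\noindent{\it vi) The lower bound.}
Fix the record of any scheme of the kind allowed in part (c). The field is at all
times supported on the span of a finite set of coherent states. By Eq.~(\ref{U}), a
passage at most doubles the size of this set. Displacements, refills and operations
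on the atoms do not enlarge it. The final field is therefore a mixture of
superpositions of at most $2^N$ coherent states.

Mix the field with vacuum on a balanced beam splitter, as in Ref.~\cite{vs}. This
preserves overlaps. Coherent states become product states, so each such
superposition has Schmidt rank at most $2^N$ afterwards. The target becomes
\begin{equation}
\sum_j\sqrt{\frac{p'_jp'_{-j}}{p_0}}\;|C'_j\rangle|C'_{-j}\rangle ,
\end{equation}
where the primes refer to the amplitude $\alpha/\sqrt2$. The first inequality in
Eq.~(\ref{pj}) gives $Kp'_j\le1+2\sum_{l\ge1}e^{-l^2}<1.78$. Each squared Schmidt
coefficient of the target is thus below $1.78^2/(0.72K)<5/K$. The squared overlap
with a unit vector of Schmidt rank at most $2^N$ cannot exceed the sum of the $2^N$
largest of them. Hence $F\le5\cdot2^N/K$, which proves (c).

\medskip
The role of the kicks is easiest to see for the fan-state with $k=1$, where a
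shortcut is available. Send the two atoms of Ref.~\cite{source}, with $\phi=0$,
$\tau_1=\pi$ and $\tau_2=\pi/2$. After the first atom, the ring amplitudes at
$\theta=0,\pi$ are proportional to $(\sigma_1,1)$. If $\sigma_1=-1$, apply the kick
$\zeta=i\pi/2$. It multiplies them by $(i,-i)$ and makes them equal. After the
second atom, the amplitudes at $\theta=0,\pi/2,\pi,3\pi/2$ are proportional to
$(\sigma_2,1,\sigma_2,1)$. If $\sigma_2=-1$, apply the kick $\zeta=i\pi$, which
multiplies them by $(-1,1,-1,1)$. All four records end in $e_0$, and
Eq.~(\ref{transfer}) gives
\begin{equation}
F\ge1-(3\pi/2r)^2 .
\end{equation}
For general $K$ a wrong residue $j$ must be undone by the phase $j\theta$, whereas a
kick supplies a sinusoidal phase. The growth stage works because the two agree to
second order on a short arc. Their cubic difference is the origin of the exponent
$1/3$ in Eq.~(\ref{rec}).

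\vskip0.5cm
\noindent{\bf 5. Conclusion}

We have shown that fan-states $|\alpha,2k\rangle_F$ of every order $k$, with
$|\alpha|\ge2k$, can be generated on demand to any fixed accuracy with
$(1+o(1))\log_2(4k)$ atoms. To leading order this is the cost of a single attempt
of the heralded scheme of Ref.~\cite{source}. Entangled atoms, repeated passages and
postselection cannot lower that leading term. The result holds for symmetric cat
states with any number $K$ of components. It also holds for every $|C_{j_0}\rangle$,
on replacing each $\phi$ by $\phi+\tau j_0$. Even for an error of order $1/K$, part
(a) needs only $O(\ln^2K)$ atoms at large amplitude. This is consistent with
Ref.~\cite{zl}, whose gate set contains neither conditional rotations nor
measurements.

Our states are approximate, whereas those of Refs.~\cite{source,roy} are exact. The
constants in our estimates are large and have not been optimized, so the advantage
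proved here is asymptotic in $K$. As in Ref.~\cite{source}, the cavity is lossless
and the detection is ideal. Photon loss and the regime $|\alpha|<K/2$ are not
covered by the theorem.

\end{document}
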